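\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Z}{\mathbb{Z}}

\title[Hom complexes and large chromatic numbers]{A short proof that Hom complexes do not bound chromatic numbers from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topology of the Hom complex $\Hom(T,G)$ is a source of lower bounds for the chromatic number of a graph $G$. Matsushita proved that it yields no upper bound: for a finite graph $T$, every non-bipartite graph $G$ lies in graphs $H$ of arbitrarily large chromatic number with $\Hom(T,H) \simeq \Hom(T,G)$.

We give a short proof of this theorem and of its equivariant form. The graph $H$ is built by repeating one step, which attaches a cylinder and adds one edge at its free end. Each step is checked by folds, in the same way for all $T$.
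\end{abstract}

\maketitle

\section{Introduction}

Topological lower bounds for the chromatic number go back to Lov\'asz's solution \cite{Lovasz} of the Kneser conjecture, in which high connectivity of the neighborhood complex of a graph $G$ forces $\chi(G)$ to be large. Up to homotopy, that complex is the case $T = K_2$ of the Hom complex $\Hom(T,G)$. Babson and Kozlov \cite{BK1,BK2} obtained bounds of the same kind when $T$ is any complete graph or an odd cycle.

One may ask whether these complexes also restrict $\chi(G)$ from above. Walker \cite{Walker} found two graphs whose chromatic numbers differ although their complexes for $T = K_2$ have the same $\Z_2$-homotopy type. Matsushita answered the question in general.

\begin{thm}[Matsushita \cite{M}] \label{main}
Suppose that $T$ is a finite graph, $G$ is a graph which is not bipartite, and $n$ is an integer. Then some graph $H$ satisfies $\chi(H) > n$ and $\Hom(T,H) \simeq \Hom(T,G)$. If $G$ is loopless, then $H$ can be taken loopless.
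\end{thm}

The purpose of this note is to give a short proof. We also recover the refinements in Theorem 5.1 and Corollary 5.5 of \cite{M}. The equivalence is induced by an inclusion $G \subset H$ which preserves finiteness and connectedness, and one graph $H$ serves all $T$ of bounded diameter (Theorem \ref{general}). The equivalence is moreover equivariant, here for any action of a finite group on $T$ (Corollary \ref{equivariant}).

As in \cite{M}, the large chromatic number comes from the following classical result.

\begin{thm}[Erd\H{o}s \cite{Erdos}] \label{erdos}
There are finite simple graphs whose girth and chromatic number both exceed any given bound.
\end{thm}

The proof runs as follows. Let $X$ be such a graph. A suitable subdivision $Y$ of $X$ maps to $G$, and we undo the subdivision two vertices at a time. To shorten a path $v,a,b,w$ of $Y$, we attach a cylinder over $Y$ to $G$ and add the edge $vw$ at the free end. The cylinder folds away, so it does not change the homotopy type. Neither does the new edge, because a large neighborhood of it folds to the path $a,b,w$ whether the edge is present or not. The shortened graph lies in the enlarged graph, so we can repeat the step until we reach $X$.

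Several ingredients are due to Matsushita. The subdivision of an Erd\H{o}s graph and the use of cylinders come from \cite{M}. So does the observation that multi-homomorphisms from $T$ are local, whose consequences for gluing are developed in \cite[Theorem 4.23]{MBox} and by Goyal and Santhanam \cite{GS}. For $T = K_2$, a subdivision is handled by adding an edge across a path of length three in \cite[Theorem 3.3]{MDef}.

What is new here is to add this edge at the free end of a cylinder, where folds alone show that it is harmless for all $T$ of bounded diameter. The proof in \cite{M} analyzes the effect of a subdivision on $\Hom(K_2,X)$ cell by cell, transfers the result to bipartite $T$ by covering $X$ with trees, and compares homotopy pushouts, with a separate argument for non-bipartite $T$. Proposition \ref{step} below replaces all of these steps.

\section{Preliminaries}

This section fixes the notation and recalls a few standard facts.

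\subsection{Graphs}

Graphs are undirected and have no multiple edges. They may be infinite and may have loops; a graph without loops is {\it simple}. We write $x \sim y$ for adjacency and $N(x)$ for the set of neighbors of $x$. Deleting a vertex $u$ or an edge $e$ from $G$ gives $G \setminus u$ or $G \setminus e$, and adding an edge $e$ gives $G + e$. A {\it homomorphism} is a map of vertex sets which preserves adjacency. If $X$ has a homomorphism to $H$, then $\chi(X) \leq \chi(H)$. A graph is non-bipartite exactly when it has a closed walk of odd length.

\subsection{Hom complexes}

A {\it multi-homomorphism} $\eta$ from $T$ to $G$ assigns a non-empty set $\eta(t) \subset V(G)$ to each vertex $t$ of $T$, so that every element of $\eta(s)$ is adjacent to every element of $\eta(t)$ whenever $s \sim t$. Ordered by pointwise inclusion, these form the poset $\Hom(T,G)$. We regard a poset as a space through its order complex. If $G$ is a subgraph of $H$, then $\Hom(T,G)$ is a downward closed subposet of $\Hom(T,H)$.

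Let $d$ be a positive integer. We call an inclusion of graphs $G \subset H$ a {\it $d$-equivalence} if $\Hom(T,G) \hookrightarrow \Hom(T,H)$ is a homotopy equivalence for every finite connected graph $T$ of diameter at most $d$. The same then holds for every finite $T$ whose components have diameter at most $d$, since $\Hom(T_1 \sqcup T_2, G) = \Hom(T_1,G) \times \Hom(T_2,G)$. If two of the three inclusions among $K \subset G \subset H$ are $d$-equivalences, then so is the third.

\subsection{Folds}

A vertex $u$ is {\it dominated} by a vertex $u' \neq u$ if $N(u) \subset N(u')$. A graph $H$ {\it folds to} $G$ if $G$ is obtained from $H$ by finitely many successive deletions of dominated vertices. We include the proof of the following well-known lemma.

\begin{lem}[Kozlov \cite{Kozlov}] \label{fold}
If $H$ folds to $G$, then $G \subset H$ is a $d$-equivalence for every $d$.
\end{lem}

\begin{proof}
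We may assume that $G = H \setminus u$, where $u'$ dominates $u$. Let $\rho$ send $u$ to $u'$ and fix the other vertices. If $x \sim y$, then each of $x, \rho(x)$ is adjacent to each of $y, \rho(y)$. Hence for $\eta \in \Hom(T,H)$, both $\rho\eta$ and $t \mapsto \eta(t) \cup \rho(\eta(t))$ are multi-homomorphisms, and
$$\eta \leq \eta \cup \rho\eta \geq \rho\eta.$$
Pointwise comparable order-preserving maps are homotopic. Thus the retraction $\eta \mapsto \rho\eta$ onto $\Hom(T,G)$ is homotopic to the identity of $\Hom(T,H)$.
\end{proof}

\subsection{Two facts from algebraic topology}

The second of the following theorems is used only for the equivariant statement.

\begin{thm}[{\cite[Proposition 0.16 and Corollary 0.20]{Hatcher}}] \label{retract}
If the inclusion of a subcomplex $L$ into a CW-complex $K$ is a homotopy equivalence, then $L$ is a strong deformation retract of $K$.
\end{thm}

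\begin{thm}[{\cite[Chapter II]{Bredon}}] \label{bredon}
Let $\Gamma$ be a finite group. An equivariant map of $\Gamma$-CW-complexes is a $\Gamma$-homotopy equivalence if, for each subgroup $\Lambda$ of $\Gamma$, it induces a homotopy equivalence between the $\Lambda$-fixed point sets.
\end{thm}

\section{Adding an edge}

In this section we prove Proposition \ref{step}, the step which is iterated to construct $H$. We first note that the effect of an edge can be tested near that edge.

\begin{lem} \label{local}
Let $e = vw$ be an edge of a graph $H$, and let $A$ be an induced subgraph containing every vertex within distance $d$ of $\{v,w\}$. If $A \setminus e \subset A$ is a $d$-equivalence, then so is $H \setminus e \subset H$.
\end{lem}

\begin{proof}
Let $T$ be a finite connected graph of diameter at most $d$, and suppose that $\eta \in \Hom(T,H)$ does not belong to $\Hom(T,H \setminus e)$. Then $v \in \eta(s)$ and $w \in \eta(s')$ for some $s \sim s'$. Each vertex $t$ of $T$ is reached from $s$ or $s'$ by a walk of length between $1$ and $d$. So each element of $\eta(t)$ is within distance $d$ of $\{v,w\}$, and $\eta \in \Hom(T,A)$. Therefore
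$$\Hom(T,H) = \Hom(T,H \setminus e) \cup \Hom(T,A).$$
Both subposets are downward closed, so this equality also holds for the order complexes. Their intersection is $\Hom(T,A \setminus e)$, which is a strong deformation retract of $\Hom(T,A)$ by Theorem \ref{retract}. Extend this deformation by the identity on $\Hom(T,H \setminus e)$.
\end{proof}

\begin{prop} \label{step}
Let $Y$ be a finite connected simple graph of girth greater than $2d+5$, and let $v,a,b,w$ be a path of length three in $Y$. If there is a homomorphism $f: Y \rightarrow G$, then there is a $d$-equivalence $G \subset H$ such that $H$ contains a copy of $Y + vw$. If $G$ is simple, finite, or connected, then $H$ has the same property.
\end{prop}

\begin{proof}
Let $M$ be the following mapping cylinder of $f$. Add to $G$ new vertices $(y,i)$ for $y \in V(Y)$ and $0 \leq i \leq d$, write $(y,d+1)$ for the vertex $f(y)$ of $G$, and join
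$$(y,i) \sim (y',j) \quad \text{whenever } y \sim y' \text{ and } |i-j| \leq 1.$$
Since $f$ is a homomorphism, this adds no edge inside $G$. We call the set of vertices $(y,i)$ with a given $i$ the {\it $i$-th layer}, and we identify $Y$ with the $0$-th layer. Put
$$e = vw, \qquad H = M + e.$$
Then $H$ contains $Y + vw$. We have added finitely many vertices and no loops, and each new vertex has a neighbor in the next layer. This gives the last assertion.

The graph $M$ folds to $G$: delete the layers $0,1,\dots,d$ in this order, noting that $(y,i)$ is dominated by $(y,i+1)$ once the earlier layers are gone. By Lemma \ref{fold}, it remains to show that $M = H \setminus e \subset H$ is a $d$-equivalence.

Let $S$ be the subgraph of $Y$ induced by the vertices within distance $d+2$ of $a$. It is a tree, because the girth of $Y$ exceeds $2(d+2)+1$. Let $A$ be the subgraph of $H$ induced by $V(S) \times \{0,\dots,d\}$. A path in $H$ of length at most $d$ from $\{v,w\}$ stays in the layers $0,\dots,d$. If it is a shortest path from $\{v,w\}$, it avoids $e$, and so projects to a walk in $Y$ starting at $v$ or $w$. Hence $A$ contains every vertex within distance $d$ of $\{v,w\}$.

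Now perform the following deletions, which are folds both in $A \setminus e$ and in $A$.
\begin{enumerate}
\item Delete the layers $d,d-1,\dots,1$ in this order; at its turn, $(y,i)$ is dominated by $(y,i-1)$. This leaves $S$ and $S + e$, respectively.
\item Delete leaves of the tree outside the path $v,a,b,w$ until only this path remains. Each such leaf is dominated by another neighbor of its unique neighbor. This leaves the path and the $4$-cycle on $v,a,b,w$, respectively.
\item Delete $v$, which is dominated by $b$.
\end{enumerate}
Thus $A \setminus e$ and $A$ fold to the same subgraph, the path $a,b,w$. By Lemma \ref{fold} and the two-out-of-three property, $A \setminus e \subset A$ is a $d$-equivalence. Lemma \ref{local} completes the proof.
\end{proof}

\section{Proof of the main theorem}

Theorem \ref{main} follows from the next theorem, with $d$ at least the diameter of every component of $T$.

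\begin{thm} \label{general}
Let $G$ be a non-bipartite graph, and let $d$ and $n$ be positive integers. Then there is a $d$-equivalence $G \subset H$ with $\chi(H) > n$. If $G$ is simple, finite, or connected, then $H$ has the same property.
\end{thm}

\begin{proof}
By Theorem \ref{erdos}, there is a finite simple graph $X$ with $\chi(X) > n$ and girth greater than $2d+5$. Passing to a component, we may assume that $X$ is connected. Choose a closed walk in $G$ of odd length $\ell$, and let $Y_0$ be obtained from $X$ by replacing every edge with a path of length $\ell$. Sending each of these paths around the closed walk defines a homomorphism $Y_0 \rightarrow G$.

Shorten these paths two vertices at a time. This gives subdivisions
$$Y_0, Y_1, \dots, Y_r = X$$
of $X$, where $Y_{j+1}$ arises from $Y_j$ by replacing a path $v,a,b,w$ with the edge $vw$. In particular, $Y_{j+1} \subset Y_j + vw$, and every $Y_j$ has girth greater than $2d+5$.

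Put $H_0 = G$. If $Y_j$ has a homomorphism to $H_j$, then Proposition \ref{step} gives a $d$-equivalence $H_j \subset H_{j+1}$ such that $Y_{j+1}$ has a homomorphism to $H_{j+1}$. By induction we arrive at a $d$-equivalence $G \subset H = H_r$ and a homomorphism $X \rightarrow H$. Hence $\chi(H) \geq \chi(X) > n$. Each step preserves the three listed properties.
\end{proof}

\begin{rem}
The cylinder $M$ in Proposition \ref{step} retracts to $G$, and one further edge raises the chromatic number by at most one. So $\chi(H_{j+1}) \leq \chi(H_j) + 1$, and every integer $k \geq \chi(G)$ is the chromatic number of some $H$ for which $G \subset H$ is a $d$-equivalence.
\end{rem}

A uniformly small family in the sense of \cite{M} consists of finite connected graphs of bounded diameter, so Theorem \ref{general} contains \cite[Theorem 5.1]{M}. We end with the equivariant statement, which contains \cite[Corollary 5.5]{M}.

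\begin{cor} \label{equivariant}
Let $G \subset H$ be as in Theorem \ref{general}. Suppose that a finite group $\Gamma$ acts on a finite graph $T$ whose components have diameter at most $d$. Then $\Hom(T,G) \hookrightarrow \Hom(T,H)$ is a $\Gamma$-homotopy equivalence.
\end{cor}

\begin{proof}
The group acts on both posets by precomposition. An element which preserves a finite chain fixes it pointwise. So the order complexes are $\Gamma$-CW-complexes, and their fixed point sets are the order complexes of the fixed subposets.

For a subgroup $\Lambda$, let $T/\Lambda$ be the graph of $\Lambda$-orbits, in which two orbits, possibly equal, are adjacent if they have adjacent representatives. A multi-homomorphism is fixed by $\Lambda$ exactly when it is constant on orbits. Hence the map on $\Lambda$-fixed points is the inclusion
$$\Hom(T/\Lambda,G) \hookrightarrow \Hom(T/\Lambda,H).$$
Each component of $T/\Lambda$ is the image of a component of $T$, and so has diameter at most $d$. This inclusion is therefore a homotopy equivalence, and Theorem \ref{bredon} applies.
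\end{proof}

\end{document}
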